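\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\osc}{osc}

\title{A short proof of the negativity of the top Lyapunov exponent for stochastic differential equations with large fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blessing Neam\c tu and Ghani Varzaneh proved that a stochastic differential equation with eventually strictly monotone drift and large additive fractional noise has a negative top Lyapunov exponent. We give an elementary proof which uses no stationary density. The time that a trajectory spends where the drift may expand is bounded by a functional of the noise alone, and this functional is small by self-similarity. The estimate is uniform in the initial condition and also covers degenerate noise and drifts with unbounded derivative.
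\end{abstract}

\tableofcontents

\section{Introduction}
The purpose of this note is to explain by a pathwise argument why large fractional noise stabilizes the SDE
\begin{equation}\label{sde}
\begin{cases}
\dd Y_t=F(Y_t)\,\dd t+\sigma\,\dd B^H_t,\\
Y_0=x\in\R^d.
\end{cases}
\end{equation}
Here $\sigma$ is a $d\times d$ matrix and $B^H$ is a fractional Brownian motion (fbm) in $\R^d$ with Hurst parameter $H\in(0,1)$. The drift contracts outside a ball $K$ and may expand inside it.

Blessing Neam\c tu and Ghani Varzaneh \cite{BG25} showed that the top Lyapunov exponent of \eqref{sde} is negative for large $\|\sigma\|$. They assume that $F$ has a bounded derivative and that $\sigma$ is invertible with bounded condition number. Their proof first bounds the exponent in terms of the mass of $K$ under the stationary law. It then shows that this mass is small by adapting the density estimates of Li, Panloup and Sieber \cite{LPS23}. The second step is the difficult one. It involves a Girsanov formula for a Wiener--Liouville bridge, fractional calculus and separate estimates for $H<1/2$ and $H>1/2$.

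We keep the idea of the first step and replace the second. On a time interval of length proportional to $\|\sigma\|^{-1/H}$, the noise has a size independent of $\|\sigma\|$, while the effect of the drift near $K$ is negligible. A trajectory can therefore be in $K$ at two times of such an interval only if the noise takes nearby values at these times. For most pairs of times it does not. Since this condition involves only the noise, it controls all trajectories at once, and the memory of fbm causes no difficulty.

Informally, we obtain the following statement.

\begin{theorem}[see Theorem~\ref{thm:main}]
Suppose that $F$ contracts at rate $c$ outside a ball, as in Assumption~\ref{ass}, and let $0<\gamma<c$. If $\|\sigma\|$ is large enough, then almost surely the derivative of the flow of \eqref{sde} is $O(e^{-\gamma t})$, uniformly in $x\in\R^d$. In particular, the top Lyapunov exponent is at most $-\gamma$.
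\end{theorem}

This contains the main theorem of \cite{BG25}, see Remark~\ref{rem:compare}. Apart from basic properties of fbm and of ordinary differential equations, the proof needs only Birkhoff's ergodic theorem.

\paragraph*{Literature}
For $H=1/2$, negativity of the top exponent under large noise is due to Flandoli, Gess and Scheutzow \cite{FGS17}. The reduction in Lemma~\ref{lem:lin} is taken from their work and from \cite{BG25}. Their proof of swift transitivity also uses that the drift is negligible over short times. Still for $H=1/2$, Monmarch\'e \cite{Mon23} used the generator to prove $L^p$-contraction of the synchronous coupling at high diffusivity, under a condition equivalent to Assumption~\ref{ass}. For general $H$, the stationary solution was constructed by Hairer \cite{Hai05}. Rates of convergence towards it were obtained by Panloup and Richard \cite{PR20} when the drift does not expand in $K$, and by Li and Sieber \cite{LS22} when it expands sufficiently slowly. A weak form of synchronization for large noise is derived in \cite{BG26}, building on \cite{BG25}. Finally, estimating an occupation measure by a double integral over increments is a classical device from the theory of local times, see Berman \cite{Ber69} and Geman and Horowitz \cite{GH80}. Our contribution is to transfer this estimate from the noise to all solutions simultaneously, on a time scale adapted to $\sigma$.

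\paragraph*{Plan of the paper}
Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:LE} contains the whole proof. Appendix~\ref{app}, on which the proof does not depend, shows that for large noise the same estimate also yields the invariant measure and the existence of the exponent.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and fractional Brownian motion}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\chi$ for indicator functions. The oscillation of a path on an interval $I$ is $\osc_I w:=\sup_{s,t\in I}|w_t-w_s|$, and $\osc w:=\osc_{[0,1]}w$.

Let $B=B^H$ be a two-sided fbm on a probability space $(\Omega,\mathcal F,\P)$. Thus $B$ has continuous paths, $B_0=0$, and its coordinates are independent centered Gaussian processes with $\E(B^i_t-B^i_s)^2=|t-s|^{2H}$. We use the following standard facts.

\begin{lemma}\label{lem:fbm}
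Let $\tau>0$.
\begin{enumerate}
\item[1)] The processes $(B_{\tau t})_t$ and $(\tau^HB_t)_t$ have the same law.
\item[2)] The $C([0,1],\R^d)$-valued sequence $(B_{\tau(k+\cdot)}-B_{\tau k})_{k\in\Z}$ is stationary and ergodic.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1), compare covariances. Since 2) concerns only the law of $B$, we may use the representation of Mandelbrot and Van Ness \cite{MvN68},
\[
B_t=\mathrm{const}\cdot\int_\R\Big((t-r)_+^{H-1/2}-(-r)_+^{H-1/2}\Big)\,\dd W_r,
\]
where $W$ is a two-sided Brownian motion. It expresses the $k$-th term as one fixed measurable function of the $k$-fold shift of the i.i.d.\ sequence $(W_{\tau(j+\cdot)}-W_{\tau j})_{j\in\Z}$. Every sequence of this form is stationary and ergodic.
\end{proof}

\subsection{Well-posedness and the top Lyapunov exponent}

\begin{assumption}\label{ass}
The drift $F$ belongs to $C^1(\R^d,\R^d)$, and there are $R,c>0$ such that
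\[
\langle \D_yF\,v,v\rangle\le -c|v|^2\qquad\text{for all } |y|>R,\ v\in\R^d.
\]
\end{assumption}

This assumption is in force throughout. With $K:=\{y:|y|\le R\}$ and $L:=c+\max_{y\in K}\|\D_yF\|$, it gives
\begin{equation}\label{onesided}
\langle \D_yF\,v,v\rangle\le\big(-c+L\chi_K(y)\big)|v|^2\qquad\text{for all }y,v\in\R^d.
\end{equation}

Equation \eqref{sde} is solved path by path. The function $V=Y-\sigma B$ satisfies the ODE $\dot V_t=F(V_t+\sigma B_t)$. Integrating \eqref{onesided} along the segment from $\sigma B_t$ to $V_t+\sigma B_t$, we get
\[
\frac{\dd}{\dd t}|V_t|^2\le(2L+1)|V_t|^2+|F(\sigma B_t)|^2,
\]
so there is no explosion. Hence \eqref{sde} has a unique global solution $Y_t=\Phi^t_\omega(x)$. It is $C^1$ in $x$, and
\begin{equation}\label{variational}
\frac{\dd}{\dd t}\D_x\Phi^t_\omega=\D_{\Phi^t_\omega(x)}F\;\D_x\Phi^t_\omega,\qquad \D_x\Phi^0_\omega=\mathrm{Id}.
\end{equation}

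The top Lyapunov exponent is defined relative to an ergodic invariant probability measure $\nu$ on $\R^d\times\Omega$ whose marginal on $\Omega$ is $\P$. It is the constant $\lambda_1^\sigma$ for which
\begin{equation}\label{def:LE}
\lambda_1^\sigma=\lim_{t\to\infty}\frac1t\log\|\D_x\Phi^t_\omega\|\qquad\text{for $\nu$-almost every }(x,\omega).
\end{equation}
Equivalently, it is the largest growth rate of a vector under $\D_x\Phi^t_\omega$. In \cite[Section~4.2]{BG25}, the measure $\nu$ comes from the stationary solution of \cite{Hai05}. The only property of $\nu$ that we use is its marginal on $\Omega$.

\section{Lyapunov exponents}\label{sec:LE}

\subsection{Two pathwise estimates}
The first estimate reduces the problem to the time spent in $K$.

\begin{lemma}\label{lem:lin}
For all $\omega\in\Omega$, $x\in\R^d$ and $t\ge0$,
\[
\|\D_x\Phi^t_\omega\|\le\exp\Big(-ct+L\int_0^t\chi_K(\Phi^s_\omega(x))\,\dd s\Big).
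\]
\end{lemma}

\begin{proof}
By \eqref{onesided} and \eqref{variational}, the vector $v_t=\D_x\Phi^t_\omega v$ satisfies
\[
\frac{\dd}{\dd t}|v_t|^2\le2\big(-c+L\chi_K(\Phi^t_\omega(x))\big)|v_t|^2 .
\]
Now apply Gr\"onwall's lemma.
\end{proof}

The second estimate bounds this time by a functional of the driving path. For $M>0$ and $w\in C([0,1],\R^d)$, put
\begin{align*}
F_M&:=\max_{|z|\le R+M+1}|F(z)|,\\
g_M(w)&:=\chi_{\{\osc w>M\}}+\int_0^1\!\!\int_0^1\chi_{\{|w_t-w_s|\le 2R+1\}}\,\dd s\,\dd t .
\end{align*}

\begin{lemma}\label{lem:key}
Let $\tau>0$ satisfy $\tau F_M<1$, and let $y,w\in C([0,1],\R^d)$ be related by
\begin{equation}\label{window}
y_t-y_s=\tau\int_s^tF(y_r)\,\dd r+w_t-w_s,\qquad 0\le s\le t\le1 .
\end{equation}
Then
\[
\Big(\int_0^1\chi_K(y_t)\,\dd t\Big)^2\le g_M(w).
\]
\end{lemma}

\begin{proof}
The left-hand side is at most $1$, so we may assume that $\osc w\le M$. Suppose that $y_s\in K$. Then $|y|<R+M+1$ on $[s,1]$. Indeed, at the first time $t>s$ with $|y_t|=R+M+1$, equation \eqref{window} would give $|y_t|\le R+\tau F_M+M<R+M+1$.

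If also $y_t\in K$ for some $t\ge s$, it follows from \eqref{window} that
\[
|w_t-w_s|\le|y_t-y_s|+\tau F_M\le2R+1 .
\]
By symmetry in $s$ and $t$, we conclude that
\[
\chi_K(y_s)\,\chi_K(y_t)\le\chi_{\{|w_t-w_s|\le2R+1\}}\qquad\text{for all }s,t\in[0,1].
\]
Integrating over $[0,1]^2$ proves the lemma.
\end{proof}

\subsection{A rescaling of time}
We apply Lemma~\ref{lem:key} on consecutive intervals, whose length $\tau$ is chosen so that $\tau^H\|\sigma\|$ does not depend on $\sigma$.

\begin{proposition}\label{prop:occ}
For every $\delta>0$ there is $\kappa>0$ such that, for every matrix $\sigma$ with $\|\sigma\|\ge\kappa$, almost surely
\[
\limsup_{T\to\infty}\ \sup_{x\in\R^d}\ \frac1T\int_0^T\chi_K(\Phi^t_\omega(x))\,\dd t\le\delta .
\]
\end{proposition}

\begin{proof}
Since $H<1$ and $\osc B<\infty$, we can choose first $a>0$ and then $M>0$ such that
\begin{equation}\label{choice}
\frac{2R+1}{a}\int_0^1\!\!\int_0^1\frac{\dd s\,\dd t}{|t-s|^{H}}\le\frac{\delta^2}2,
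\qquad
\P(a\osc B>M)\le\frac{\delta^2}2 .
\end{equation}
Set $\kappa:=a(1+F_M)^H$. Given $\sigma$ with $\|\sigma\|\ge\kappa$, let $\tau:=(a/\|\sigma\|)^{1/H}$. Then $\tau F_M<1$.

For $k\ge0$ and any $x\in\R^d$, the paths
\[
y^k_t:=\Phi_\omega^{\tau(k+t)}(x),\qquad w^k_t:=\sigma\big(B_{\tau(k+t)}-B_{\tau k}\big),\qquad t\in[0,1],
\]
satisfy \eqref{window}. Taking $n=\lceil T/\tau\rceil$, we obtain from Lemma~\ref{lem:key} that
\[
\frac1T\int_0^T\chi_K(\Phi^t_\omega(x))\,\dd t
\le\frac\tau T\sum_{k=0}^{n-1}\int_0^1\chi_K(y^k_t)\,\dd t
\le\frac{n\tau}T\cdot\frac1n\sum_{k=0}^{n-1}\sqrt{g_M(w^k)} .
\]
The right-hand side does not depend on $x$. By Lemma~\ref{lem:fbm}~2) and Birkhoff's theorem, it converges almost surely to $\E\sqrt{g_M(w^0)}$ as $T\to\infty$. By Jensen's inequality, it remains to check that $\E\,g_M(w^0)\le\delta^2$.

By Lemma~\ref{lem:fbm}~1), $w^0$ has the law of $\tau^H\sigma B$ on $[0,1]$, and $\|\tau^H\sigma\|=a$. Therefore
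\[
\P(\osc w^0>M)\le\P(a\osc B>M).
\]
Next, pick a unit vector $u$ with $|\sigma^Tu|=\|\sigma\|$. For $s\ne t$, the real random variable $\langle u,w^0_t-w^0_s\rangle$ is Gaussian with standard deviation $a|t-s|^H$. Its density is at most $1/(2a|t-s|^H)$, so that
\[
\P\big(|w^0_t-w^0_s|\le2R+1\big)\le\frac{2R+1}{a|t-s|^H}.
\]
These two bounds and \eqref{choice} give $\E\,g_M(w^0)\le\delta^2$.
\end{proof}

\subsection{Negativity of the top Lyapunov exponent}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $H\in(0,1)$ and $\gamma\in(0,c)$. There is $\kappa>0$ with the following property. For every $\sigma\in\R^{d\times d}$ with $\|\sigma\|\ge\kappa$ and $\P$-almost every $\omega$, there is $C(\omega)<\infty$ such that
\begin{equation}\label{uniform}
\sup_{x\in\R^d}\|\D_x\Phi^t_\omega\|\le C(\omega)\,e^{-\gamma t}\qquad\text{for all }t\ge0 .
\end{equation}
In particular, the top Lyapunov exponent satisfies $\lambda_1^\sigma\le-\gamma<0$.
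\end{theorem}

\begin{proof}
Take $\kappa$ from Proposition~\ref{prop:occ} with $\delta=(c-\gamma)/(2L)$. For almost every $\omega$ there is then $T(\omega)<\infty$ such that
\[
\int_0^t\chi_K(\Phi^s_\omega(x))\,\dd s\le T(\omega)+2\delta t\qquad\text{for all }t\ge0,\ x\in\R^d .
\]
Lemma~\ref{lem:lin} gives \eqref{uniform} with $C(\omega)=e^{LT(\omega)}$. The exceptional set of $\omega$ does not depend on $x$, and the marginal of $\nu$ on $\Omega$ is $\P$. Hence \eqref{uniform} holds for $\nu$-almost every $(x,\omega)$, and \eqref{def:LE} yields $\lambda_1^\sigma\le-\gamma$.
\end{proof}

\begin{remark}\label{rem:compare}
The main theorem of \cite{BG25} assumes that $F$ is $C^1$ with bounded derivative and that
\[
\langle F(\xi_2)-F(\xi_1),\xi_2-\xi_1\rangle\le-c|\xi_2-\xi_1|^2\qquad\text{for }|\xi_1|,|\xi_2|\ge R .
\]
For every $q\ge1$, it provides $\kappa_q$ such that $\lambda_1^\sigma<0$ for all invertible $\sigma$ with $\|\sigma\|\|\sigma^{-1}\|\le q$ and $\|\sigma\|\ge\kappa_q$. Taking $\xi_1=y$, $\xi_2=y+hv$ and letting $h\to0$ gives Assumption~\ref{ass}. So that theorem follows from Theorem~\ref{thm:main}, with a threshold independent of $q$.
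\end{remark}

\begin{remark}
\begin{enumerate}
\item[1)] By the mean value inequality, \eqref{uniform} implies almost sure exponential synchronization of all trajectories:
\[
|\Phi^t_\omega(x)-\Phi^t_\omega(x')|\le C(\omega)e^{-\gamma t}|x-x'|\qquad\text{for all }x,x'\in\R^d,\ t\ge0 .
\]
\item[2)] No rate larger than $c$ is possible in general, as $F(y)=-cy$ shows.
\item[3)] The double-well drift $F(y)=y-|y|^2y$, whose derivative is unbounded, satisfies Assumption~\ref{ass} for every $c>0$ with $R=\sqrt{1+c}$. For this drift every rate $\gamma$ is attained once $\|\sigma\|$ is large, even if $\sigma$ has rank one.
\end{enumerate}
\end{remark}

\appendix
\section{The invariant measure for large noise}\label{app}
For completeness we show that, for large noise and the drifts considered in \cite{BG25}, the objects in \eqref{def:LE} can also be constructed directly. This is the usual pullback argument for a contracting cocycle.

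Let $\Omega=C_0(\R,\R^d)$ be the space of continuous paths vanishing at zero, with $B_t(\omega)=\omega(t)$ and $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. The shift is ergodic by Lemma~\ref{lem:fbm}~2), and uniqueness of solutions gives $\Phi^{t+s}_\omega=\Phi^s_{\theta_t\omega}\circ\Phi^t_\omega$. A probability measure on $\R^d\times\Omega$ is invariant if it has marginal $\P$ on $\Omega$ and is preserved by the maps $(x,\omega)\mapsto(\Phi^t_\omega(x),\theta_t\omega)$, $t\ge0$.

\begin{proposition}
In the setting of Theorem~\ref{thm:main}, let $\|\sigma\|\ge\kappa$ and suppose that $\ell:=\sup_y\|\D_yF\|<\infty$. Then there is exactly one invariant measure $\nu$. It has the form $\delta_{A(\omega)}(\dd x)\,\P(\dd\omega)$, it is ergodic, and the limit \eqref{def:LE} exists and is constant $\nu$-almost everywhere.
\end{proposition}

\begin{proof}
The path $s\mapsto\Phi^{t+s}_{\theta_{-t}\omega}(x)$ solves the equation on $[-t,0]$ with noise $\sigma\omega$. Apply Lemma~\ref{lem:key} on the intervals $[\tau k,\tau(k+1)]\subset[-t,0]$, which miss a part of length less than $\tau$, and apply Birkhoff's theorem to $w^{-1},w^{-2},\dots$. As in the proofs of Proposition~\ref{prop:occ} and Theorem~\ref{thm:main}, we obtain almost surely
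\[
\sup_{x\in\R^d}\|\D_x\Phi^t_{\theta_{-t}\omega}\|\le C'(\omega)e^{-\gamma t}\qquad\text{for all }t\ge0 .
\]
Put $p_t(\omega):=\Phi^t_{\theta_{-t}\omega}(0)$. For $n\le t\le n+1$, the cocycle property and Gr\"onwall's lemma give
\begin{align*}
|p_t(\omega)-p_n(\omega)|&\le C'(\omega)e^{-\gamma n}\,\big|\Phi^{t-n}_{\theta_{-t}\omega}(0)\big|\\
&\le C'(\omega)e^{\ell-\gamma n}\big(|F(0)|+\|\sigma\|\osc_{[-n-1,-n]}\omega\big).
\end{align*}
The oscillations are identically distributed and integrable, so these bounds are almost surely summable in $n$. Hence $A(\omega):=\lim_{t\to\infty}p_t(\omega)$ exists almost surely. Letting $t\to\infty$ in $\Phi^s_\omega(p_t(\omega))=p_{t+s}(\theta_s\omega)$ gives $\Phi^s_\omega(A(\omega))=A(\theta_s\omega)$. Thus $\nu:=\delta_{A(\omega)}(\dd x)\,\P(\dd\omega)$ is invariant, and it is ergodic because $\P$ is.

If $\nu'$ is any invariant measure, then by \eqref{uniform} and dominated convergence
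\[
\int 1\wedge|x-A(\omega)|\,\dd\nu'=\int 1\wedge\big|\Phi^t_\omega(x)-\Phi^t_\omega(A(\omega))\big|\,\dd\nu'\longrightarrow0\qquad(t\to\infty),
\]
so $\nu'=\nu$. Finally, by \eqref{variational}, the linear cocycle $\D_{A(\omega)}\Phi^t_\omega$ and its inverse have norm at most $e^{\ell t}$. For such a cocycle over an ergodic system, the multiplicative ergodic theorem \cite[Theorem~3.4.1]{Arn98} states that the limit \eqref{def:LE} exists and is almost surely constant.
\end{proof}

\end{document}
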